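# The cabling formula for full knot Floer complexes, and the patterns that obey it

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hanselman and Watson showed that cabling acts on the knot Floer complex modulo $WZ$ by a transformation of the plane. We prove that the same transformation, applied to curves with bounding chains, computes the full complex over $\mathbb F[W,Z]$. We then determine exactly which patterns obey a formula of this shape. They include infinitely many patterns that are not compositions of one-bridge braids, which answers a question of Chen and Hanselman.

## 1. Introduction

Let $\mathbb F=\mathbb Z/2$, $R=\mathbb F[W,Z]$ and $U=WZ$. Write $CFK(K)$ for the full knot Floer complex of $K\subset S^3$ over $R$. The quotient $CFK(K)/U$ is equivalent to an immersed multicurve with local systems $\gamma(K)$ [HRW1, HRW2]. Hanselman [H1] showed that the full complex is represented by a *decorated curve*, that is, a multicurve with a bounding chain.

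### 1.1. Previous results

* Hanselman and Watson [HW] obtain $\gamma(K_{p,q})$ from $\gamma(K)$ by a plane transformation.
* W. Chen and Hanselman [CH] extend this to one-bridge braid patterns and their compositions. They also compute general satellites from immersed Heegaard diagrams. Like [HW], all of this is modulo $U$. They ask whether one-bridge braids and their compositions are the only patterns that act by plane transformations [CH, §1.4.2].
* D. Chen, Zemke and Zhou [CZZ1, CZZ2] compute the full complex for L-space patterns, including cables, as a tensor product of surgery modules. In [CZZ1] they raise the problem of interpreting this in terms of decorated curves.

### 1.2. The transformations

Let $P\subset S^1\times D^2$ be a pattern of winding number $p\ge1$, and let $P_n$ be $P$ with $n$ positive full twists added. Let $O$ be the unknot. The link $L_P=\mu\cup P(O)$ consists of the pattern and a meridian of the solid torus, oriented to have linking number $p$.

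Let $\Delta_P(x,t)$ be the symmetrized Alexander polynomial of $L_P$, where $x$ is the variable of $\mu$ and $\Delta_P(1,1)=p$. Put $[p]_t=(t^{p/2}-t^{-p/2})/(t^{1/2}-t^{-1/2})$. The Torres and twisting formulas are
$$\Delta_P(x,1)=[p]_x,\qquad \Delta_P(1,t)=[p]_t\,\Delta_{P(O)}(t),\qquad \Delta_{P_n}(x,t)=\Delta_P(xt^{pn},t).\tag{1}$$

A **stagger** is a sequence $\alpha_1,\dots,\alpha_p\in\mathbb Z+\frac{p-1}2$, pairwise distinct modulo $p$, with $\alpha_i+\alpha_{p+1-i}=0$. Define a twisted stagger $\alpha^n$ and a polynomial $\Delta_\alpha$ by
$$\alpha^n_i=\alpha_i+pn\left(i-\tfrac{p+1}2\right),\qquad \Delta_\alpha=\sum_{i=1}^p x^{\,i-(p+1)/2}\,t^{\alpha_i}.$$
We have $\Delta_P=\Delta_\alpha$ for some stagger exactly when $\Delta_P$ has no negative coefficient. Indeed, the first formula in (1) then gives one monomial for each power of $x$. The second, read modulo $t^p-1$, shows that the exponents of $t$ are distinct modulo $p$.

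Let $\Sigma_p=[\frac12,p+\frac12]\times\mathbb R$, with marked points, called *pegs*, at $\{1,\dots,p\}\times(\mathbb Z+\frac12)$. Let $\ell\subset\Sigma_1$ be the vertical line through the pegs. Define $f_\alpha:\Sigma_p\to\Sigma_1$ in two steps.

1. Apply $(x,y)\mapsto(x,py-a(x))$, where $a$ is smooth and equals $\alpha_i$ near $x=i$. There is now exactly one peg at each height in $\mathbb Z+\frac12$.
2. Slide the pegs onto $\ell$, by a diffeomorphism $\Sigma_p\to\Sigma_1$ that preserves height and orientation.

The decorated curve $\Gamma\subset\Sigma_1$ of a knot has one endpoint on each side of the strip. Let $\Gamma^p\subset\Sigma_p$ consist of $p$ copies joined end to end. For $\alpha_i=q(i-\frac{p+1}2)$, the operation $\Gamma\mapsto f_\alpha(\Gamma^p)$ is the $(p,q)$-cabling recipe of [HW], with the bounding chain carried along.

### 1.3. New results

An *L-space knot* is a knot with a positive L-space surgery. The unknot is included.

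**Theorem A.** *For a pattern $P$ of winding number $p\geq 1$ and a stagger $\alpha$ of length $p$, the following are equivalent.*

* **(a)** *For every knot $K$, every decorated curve $\Gamma$ representing $CFK(K)$, and every $n\in\mathbb Z$, the decorated curve $f_{\alpha^n}(\Gamma^p)$ represents the full bigraded complex $CFK(P_n(K))$.*
* **(b)** *For all $n\gg0$, the curve $\gamma(P_n(O))$ is homotopic to $f_{\alpha^n}(\gamma(O)^p)$.*
* **(c)** *$\Delta_P=\Delta_\alpha$, and $P_n(O)$ is an L-space knot for all $n\gg0$.*
* **(d)** *$\Delta_P=\Delta_\alpha$, and for some $n$ the sequence $\alpha^n$ is increasing and $L_{P_n}$ is an L-space link.*

Setting $U=0$ in (a) gives $\gamma(P(K))\simeq f_\alpha(\gamma(K)^p)$, including local systems.

For coprime $d,e\geq1$, let $X_{d,e}$ be the closure in the solid torus of the positive $(d+e)$-braid in which $d$ parallel strands cross once over $e$ parallel strands.

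**Theorem B.**

1. *Every cable and every one-bridge braid satisfies the conditions of Theorem A. For the $(p,q)$-cable, $\alpha_i=q(i-\frac{p+1}2)$.*
2. *So does $X_{d,e}$. Its stagger is the increasing list of the integers in $[0,de]$ divisible by $d$ or $e$, shifted by $-de/2$.*
3. *If $3\le d<e$, then $X_{d,e}$ is neither a one-bridge braid nor a composition of one-bridge braids.*

Part 1 lifts the plane transformation theorems of [HW] and [CH] from $R/(U)$ to $R$. Parts 2 and 3 answer the question of Chen and Hanselman in the negative. The first of these examples is $X_{3,4}$, with $\alpha=(-6,-3,-2,0,2,3,6)$.

A *local map* is a bigraded chain map that becomes a quasi-isomorphism when $U$ is inverted. Two complexes are *locally equivalent* if there are local maps in both directions.

**Theorem C.** *Suppose that $P$ and $\alpha$ satisfy the conditions of Theorem A.*

1. *$CFK(P(K))$ is quasi-isomorphic over $R$ to the mapping cone (4) below, which has $2p-1$ terms.*
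2. *$CFK(P(K))$ determines $CFK(K)$. The local equivalence class of $CFK(P(K))$ determines that of $CFK(K)$.*

The characterization in Theorem A concerns the maps $f_\alpha$. We do not classify patterns that might act by other homeomorphisms of the plane.

The proof identifies both the transformed curve (§3) and the satellite complex (§4) with one mapping cone (§2). The cone is modelled on the surgery formulas of [OS, HL]. The Floer-theoretic inputs come from [H1, MO, Z1, Z2, CZZ1, GN] and are stated where they are used.

## 2. A finite mapping cone

We grade $R$-complexes by $(\mathrm{gr}_w,A)$, with $|W|=(-2,-1)$ and $|Z|=(0,1)$. The summand in Alexander grading $s$ is $C_s$. The symbol $\simeq$ denotes a zigzag of bigraded $R$-linear quasi-isomorphisms.

Finitely generated free bigraded $R$-complexes are homotopically projective. So a zigzag starting at such a complex can be replaced by a single quasi-isomorphism, and between two such complexes $\simeq$ means homotopy equivalence.

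Call $C$ *normalized* if $H(C_s)\cong\mathbb F[U]$ for $|s|\gg0$, with generator in degree $0$ for $s\gg0$ and in degree $2s$ for $s\ll0$. Knot Floer complexes are normalized. At most one bigrading shift of a given complex is normalized.

### 2.1. Height functions

Given a stagger $\alpha$ and $s\in\mathbb Z$, let $s_i(s)$ be the integer nearest to $(s+\alpha_i)/p$. There are no ties. Geometrically, height $s$ lies between the images under $f_\alpha$ of the pegs $(i,s_i(s)\pm\frac12)$. Put
$$c_i(s)=s_1(s)+\dots+s_i(s),\qquad c_0(s)=0.$$
When $s$ increases by one, exactly one $s_i$ increases by one. Also $c_p(0)=0$ by symmetry. Hence
$$c_i(s+1)-c_i(s)\in\{0,1\},\qquad c_p(s)=s,\qquad s_i(s+p)=s_i(s)+1.\tag{2}$$
If $\alpha$ is increasing, then $s_1(s)\le\dots\le s_p(s)$.

Let $c_i^n$ be the functions belonging to $\alpha^n$. Since $n\binom p2+\alpha_i^n=\alpha_i+pn(i-1)$, we have
$$c_i^n\Big(s+n\tbinom p2\Big)=c_i(s)+n\tbinom i2.\tag{3}$$

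### 2.2. The cone

Let $\mathcal C$ be a graded complex over $\mathbb F[U^{\pm1}]$, and let $B,B'\subset\mathcal C$ be graded $\mathbb F[U]$-subcomplexes. Define an $R$-complex by
$$\langle B,B'\rangle_s=B\cap U^{-s}B',$$
where **$Z$ acts by inclusion and $W$ acts by multiplication by $U$**. For example, $CFK(K)=\langle F,F'\rangle$, where $F,F'\subset CFK^\infty(K)$ are the subcomplexes usually written $C\{i\le0\}$ and $C\{j\le0\}$.

Both $F$ and $F'$ are homotopy equivalent to $\mathbb F[U]$, generated in degree $0$. Fix a graded homotopy equivalence $\phi:F'\to F$ and extend it over $U^{-1}$. Define
$$\mathbb X_\alpha(K)_s=\operatorname{Cone}\Big(\bigoplus_{i=1}^pU^{-c_{i-1}(s)}F\cap U^{-c_i(s)}F'\ \xrightarrow{\ (x_i)\mapsto(\phi x_i+x_{i+1})\ }\ \bigoplus_{i=1}^{p-1}U^{-c_i(s)}F\Big).\tag{4}$$
In all cones, the source keeps its grading and the target is shifted down by one. Again $Z$ is inclusion and $W$ is multiplication by $U$. Both are well defined by (2).

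Similarly, for any subcomplexes $B_0,\dots,B_p\subset\mathcal C$, put $B_i(s)=U^{-c_i(s)}B_i$ and
$$\mathbb X_\alpha(B_\bullet)_s=\operatorname{Cone}\Big(\bigoplus_{i=1}^pB_{i-1}(s)\cap B_i(s)\ \xrightarrow{\ (x_i)\mapsto(x_i+x_{i+1})\ }\ \bigoplus_{i=1}^{p-1}B_i(s)\Big).$$
Call $B_\bullet$ a **$K$-chain** if the following hold for $1\le i\le p$.

* **(C1)** $\langle B_{i-1},B_i\rangle\simeq CFK(K)$.
* **(C2)** For $s\gg0$, the inclusions $B_{i-1}\cap U^{-s}B_i\to B_{i-1}$ and $U^{-s}B_{i-1}\cap B_i\to B_i$ are quasi-isomorphisms.

**Lemma 2.1.** *If $B_\bullet$ is a $K$-chain, then $\mathbb X_\alpha(B_\bullet)\simeq\mathbb X_\alpha(K)$.*

*Proof.* Choose quasi-isomorphisms $\psi_i:\langle F,F'\rangle\to\langle B_{i-1},B_i\rangle$. Since $\psi_i$ commutes with $Z$ and $U$, it is the restriction of a single $U$-linear chain map $\psi_i:CFK^\infty(K)\to\mathcal C$. For all integers $a,b$, this map restricts to a quasi-isomorphism
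$$U^aF\cap U^bF'\to U^aB_{i-1}\cap U^bB_i.$$
For $s\gg0$ we have $F\cap U^{-s}F'=F$ and $U^{-s}F\cap F'=F'$. By (C2), $\psi_i$ therefore restricts to quasi-isomorphisms $F\to B_{i-1}$ and $F'\to B_i$.

For $i<p$, both $\psi_i$ and $\psi_{i+1}\phi$ are graded quasi-isomorphisms $F'\to B_i$. Since $F'$ is homotopy equivalent to $\mathbb F[U]$, they are homotopic by an $\mathbb F[U]$-linear map $\kappa_i$. Extend $\kappa_i$ over $U^{-1}$. Then
$$(x_i;\,y_i)\longmapsto(\psi_ix_i;\ \psi_{i+1}y_i+\kappa_ix_i)$$
is a chain map $\mathbb X_\alpha(K)_s\to\mathbb X_\alpha(B_\bullet)_s$. It is a quasi-isomorphism on both levels of the cone. Its formula does not involve $s$, so it commutes with $W$ and $Z$. ∎

**Lemma 2.2.** *Let $E_0,\dots,E_p$ be subspaces of a vector space, each spanned by part of a fixed basis. Suppose that for each basis vector $\xi$, the set $J(\xi)=\{i:\xi\notin E_i\}$ is an interval, possibly empty. Then the sequence*
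$$0\to\bigcap_{i=0}^pE_i\xrightarrow{\ \mathrm{diag}\ }\bigoplus_{i=1}^pE_{i-1}\cap E_i\xrightarrow{\ (x_i)\mapsto(x_i+x_{i+1})\ }\bigoplus_{i=1}^{p-1}E_i\to0$$
*is exact.*

*Proof.* The sequence splits over basis vectors. If $J(\xi)$ is empty, the summand is the exact sequence $0\to\mathbb F\to\mathbb F^p\to\mathbb F^{p-1}\to0$.

If $J(\xi)=[a,b]$, the first term vanishes. The middle term has indices $1\le i\le a-1$ and $b+2\le i\le p$. The last has indices $1\le i\le a-1$ and $b+1\le i\le p-1$. The map between them consists of two unitriangular blocks. ∎

## 3. The transformed curve represents the cone

We use the following from [H1]; see also [H2].

**Decorated curves.** A bounding chain on a graded immersed multicurve is an $\mathbb F[U]$-combination of self-intersection points satisfying the Maurer–Cartan equation. That equation counts immersed polygons, with a factor of $U$ for each peg covered. Orientation-preserving diffeomorphisms of marked strips carry decorated curves to decorated curves. Gradings are carried along up to an overall constant, which we fix by normalization.

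**Floer complexes.** Let $\nu$ be an embedded line that is a graph over the vertical axis. Replace each peg by two nearby points $z$ and $w$. If $\nu$ passes through the peg, then $z$ lies to its left and $w$ to its right.

The complex $CF(\Gamma,\nu)$ is free over $R$ on $\Gamma\cap\nu$. Its differential counts immersed bigons, which may have extra corners at points of the bounding chain. A bigon has weight $W^{n_w+\epsilon}Z^{n_z+\epsilon}$, where $U^\epsilon$ is the product of the coefficients at those corners. The bigraded homotopy type is invariant under isotopies of $\nu$ that avoid the points $z$ and $w$.

**Representatives** [H1, Theorems 1.1 and 1.2]. A decorated curve $\Gamma\subset\Sigma_1$ *represents* $C$ if $CF(\Gamma,\ell)\simeq C$. A generator between the pegs at heights $s\pm\frac12$ has Alexander grading $s$. Every $CFK(K)$ has a representative that reduces to $\gamma(K)$ modulo $U$. Moreover, $\gamma(K)$ is determined up to homotopy by $CFK(K)/U$.

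Each vertical line along which two copies of $\Gamma$ are joined meets $\Gamma^p$ in one point. The two remaining rays lie in unbounded regions, so no immersed polygon reaches this line. Hence $\Gamma^p$ is a decorated curve. For the same reason, the lines $\ell_i=\{i\}\times\mathbb R$ satisfy
$$CF(\Gamma^p,\ell_i)=CF(\Gamma,\ell).\tag{5}$$

**Proposition 3.1.** *Let $\alpha$ be any stagger, and let $\Gamma$ represent $CFK(K)$. Then $\Gamma'=f_\alpha(\Gamma^p)$ represents $\mathbb X_\alpha(K)$, and this complex is normalized.*

*Proof.* Give a peg of $\Sigma_1$ *colour* $k$ if it comes from column $k$. Consider a bigon $u$ from $x$ to $y$ counted in $CF(\Gamma',\ell)$. Let $l_k(u)$ and $r_k(u)$ be its total multiplicities immediately to the left and right of the pegs of colour $k$.

The difference $l_k-r_k$ is the signed number of pegs of colour $k$ between $y$ and $x$. Thus
$$l_k(u)-r_k(u)=s_k(A(x))-s_k(A(y)).$$
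Define
$$m_i(u)=\epsilon(u)+\sum_{k\le i}l_k(u)+\sum_{k>i}r_k(u)\ \ge 0.$$
Then $u$ has weight $W^{m_0}Z^{m_p}$, and
$$m_i(u)=m_0(u)+c_i(A(x))-c_i(A(y)).\tag{6}$$

Let $\mathcal C$ be free over $\mathbb F[U^{\pm1}]$ on $\Gamma'\cap\ell$, with $\partial x=\sum_uU^{m_0(u)}y$. Let $B_i$ be the $\mathbb F[U]$-span of the elements $x^{(i)}=U^{c_i(A(x))}x$. By (6),
$$\partial x^{(i)}=\sum_uU^{m_i(u)}y^{(i)},$$
so $B_i$ is a subcomplex. By construction, $CF(\Gamma',\ell)=\langle B_0,B_p\rangle$.

We show that $B_\bullet$ is a $K$-chain. Perturb $\ell$ near the pegs to get a line $\nu_i$ that passes through the pegs of colour $i$, has those of smaller colour on its left, and has the others on its right. The complex $CF(\Gamma',\nu_i)$ has the same generators and bigons as $CF(\Gamma',\ell)$, but the weights are $W^{m_{i-1}}Z^{m_i}$.

In $CF(\Gamma',\nu_i)$, the generator $x$ has Alexander grading $s_i(A(x))$. Moving the points $w$ of colours less than $i$ across the line changes its Maslov grading by $-2c_{i-1}(A(x))$, up to a constant. So $x\mapsto x^{(i-1)}$ identifies
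$$CF(\Gamma',\nu_i)=\langle B_{i-1},B_i\rangle.$$

The line $f_\alpha(\ell_i)$ is also a graph over the vertical axis. It passes through the same pegs as $\nu_i$, and on the same side of every other peg. Horizontal linear interpolation is therefore an allowed isotopy between the two lines. By (5), $\langle B_{i-1},B_i\rangle\simeq CFK(K)$ up to a Maslov shift $d_i$.

Condition (C2) holds because its inclusions are equalities for large $s$. It follows that $H(B_{i-1})$ and $H(B_i)$ are both $\mathbb F[U]$, generated in degree $d_i$. Hence all the $d_i$ are equal, and we choose the overall constant to make them zero. Then $B_\bullet$ is a $K$-chain and $\langle B_0,B_p\rangle$ is normalized.

Finally, $B_i(s)$ is spanned by the elements $U^hx$ with
$$h\ \ge\ \sum_{k\le i}\big(s_k(A(x))-s_k(s)\big).$$
The summands are all nonnegative or all nonpositive, so this bound is monotone in $i$. Thus Lemma 2.2 applies, and $\bigcap_iB_i(s)=B_0(s)\cap B_p(s)=\langle B_0,B_p\rangle_s$.

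The diagonal map is therefore an $R$-linear quasi-isomorphism $CF(\Gamma',\ell)\to\mathbb X_\alpha(B_\bullet)$. Lemma 2.1 completes the proof. ∎

## 4. The satellite complex is the cone

**Theorem 4.1.** *Suppose that $L_P$ is an L-space link and $\Delta_P=\Delta_\alpha$, with $\alpha$ increasing. Then $CFK(P_n(K))\simeq\mathbb X_{\alpha^n}(K)$ for every knot $K$ and every $n\in\mathbb Z$.*

Fix $K$ and $n$ throughout this section.

### 4.1. The surgery formula

Put $R_1=\mathbb F[W_1,Z_1]$, $U_1=W_1Z_1$ and $S=Z_1^{-1}R_1=\mathbb F[U_1,T^{\pm1}]$, where $T=Z_1$.

A *surgery module* $N$ consists of a complex $N^0$ over $R_1$, a complex $N^1$ over $S$, and chain maps $\sigma,\tau:N^0\to N^1$. The map $\sigma$ is $R_1$-linear, while
$$\tau W_1=T^{-1}\tau,\qquad \tau Z_1=U_1T\tau.$$
This is a differential module over Zemke's surgery algebra [Z1].

We call $N$ *graded* if it has a $\mathbb Z^3$-grading $(g,r,j)$ in which $\partial$, $Z_1$, $U_1$ and $\sigma$ have degrees $(-1,0,0)$, $(0,1,0)$, $(-2,0,0)$ and $0$, and $\tau$ acts on degrees by
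$$(g,r,j)\mapsto(g-2r,\ r,\ j+1).$$

**The pattern.** Let $P$ be any pattern of winding number $p\ge1$. The part of the link surgery complex of $L_P$ in the direction of the $0$-framed component $\mu$ is a surgery module $N_P$ with a commuting action of $R$. It has the following form.

* $N_P^0=CFL(L_P)$, a finitely generated free complex over $R_1\otimes R$.
* $N_P^1=Z_1^{-1}N_P^0$, and $\sigma$ is the localization map.
* $\tau$ induces a homotopy equivalence $W_1^{-1}N_P^0\to N_P^1$.

Grade it by $(g,r,s)=(\mathrm{gr}_w,\ A_\mu-\frac p2,\ A_P-\frac p2)$. Then $\tau$ acts on degrees by $(g,r,s)\mapsto(g-2r,r,s+p)$. For fixed $s$, the parts of third degree $s+pj$, for $j\in\mathbb Z$, form a graded surgery module $N_{P,s}$.

**The companion.** Let $m$ be a meridian of $K$ with linking number $-1$. Before completion, the link surgery complex of $K\cup m$ with framing $(n,0)$ has the form $\operatorname{Cone}(\sigma+\tau:Y^0\to Y^1)$. Here the cone is taken in the direction of $m$, and $Y$ is a surgery module. The modules $Y^0$ and $Y^1$ are free over $R_1$ and $S$ respectively.

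Let $g$ be $\mathrm{gr}_w$ minus the cube coordinate of $K$, and put $k=A_K+\frac12$ and $r=A_m+\frac12$. The components of the differential that involve $-K$ or $-m$ change the degrees by
$$t_K(g,k,r)=(g-2k,\ k+n,\ r-1),\qquad t_m(g,k,r)=(g-2r,\ k-1,\ r),$$
respectively, and by the composite if they involve both. The internal differentials of $Y^0$ and $Y^1$ also lower $g$ by one.

**The pairing.** For a graded surgery module $N$, form
$$\operatorname{Cone}\big(Y^0\otimes_{R_1}N^0\xrightarrow{\ \sigma\otimes\sigma+\tau\otimes\tau\ }Y^1\otimes_SN^1\big).$$
This is graded by $(g,k,r,j)$, where $g$ and $r$ are summed over the two factors. By the formulas above, the differential preserves the first of the following quantities and lowers the second by one:
$$\mathcal A=j+k+nr,\qquad \mathrm{gr}=g-2kr-nr(r-1).$$
Define $\mathcal F(N)$ to be the graded complex whose degree $d$ part is the direct **product** of the homogeneous pieces with $\mathcal A=0$ and $\mathrm{gr}=d$.

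The functor $\mathcal F$ is exact, because $Y^0$ and $Y^1$ are free and products are exact. In particular, it takes submodules to subcomplexes and preserves finite intersections.

**Satellite formula** [CZZ1, (1.1)]. *Up to a shift of bigrading,*
$$CFK(P_n(K))\simeq\bigoplus_s\mathcal F(N_{P,s}).\tag{7}$$

This combines the link surgery formula [MO], its connected sum formula [Z1, Theorem 1.4], and the graded version of the sublink surgery formula [Z2, Corollary 9.2]. We have written out the box tensor product and taken homogeneous parts.

The gradings in those references differ from $g$ and $s$ by functions of $(k,r)$. Since $t_K$ and $t_m$ generate a transitive action on the $(k,r)$-lattice, homogeneity of the differential determines these functions up to constants. So they agree with ours up to a shift.

### 4.2. A model for the pattern

Define a graded surgery module $N^\infty$ with zero differential. Both of its parts have a basis $[h,r,j]$, indexed by $\mathbb Z^3$, of degree $(-2h,r,j)$. The variable $U_1$ raises $h$ by one and $Z_1$ raises $r$ by one. The map $\sigma$ is the identity, and
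$$\tau[h,r,j]=[h+r,\ r,\ j+1].$$
Every function $\eta:\mathbb Z\to\mathbb Z$ defines a submodule $N(\eta)$ by
$$N(\eta)^0=\operatorname{span}\{[h,r,j]:h\ge\eta(j),\ h+r\ge\eta(j+1)\},$$
$$N(\eta)^1=\operatorname{span}\{[h,r,j]:h\ge\eta(j)\}.$$
These are free over $R_1$ and $S$ respectively, with one generator for each $j$. Moreover,
$$N(\eta)\cap N(\eta')=N(\max(\eta,\eta')),\qquad U_1N(\eta)=N(\eta+1).$$

**Proposition 4.2.** *Under the hypotheses of Theorem 4.1, put*
$$\eta_s(j)=\max_{0\le i\le p}\big(-c_i(s)-ij\big).$$
*Then, up to a shift, $CFK(P_n(K))\simeq\bigoplus_s\mathcal F(N(\eta_s))$, where $Z$ acts by inclusion and $W$ acts by $U_1$.*

*Proof.* **Step 1: the homology $\bar N$ of $N_P$.** We use the standard description of the homology of an L-space link; see [GN] and [CZZ1]. The variables $U_1$ and $U$ act identically on $\bar N^0$. In each Alexander bigrading $(r,s)$, the module $\bar N^0$ is a copy of $\mathbb F[U]$ generated in degree $-2H(r,s)$.

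For fixed $r$ and $s\gg0$, we have $H(r,s)=\max(0,-r)$, because $\mu$ is unknotted. The differences $D(r,s)=H(r-1,s)-H(r,s)\in\{0,1\}$ satisfy
$$\sum_{r,s}\big(D(r,s)-D(r,s-1)\big)x^rt^s=(xt)^{(1-p)/2}\Delta_P=\sum_{i=1}^px^{1-i}\,t^{-\alpha_i-(p-1)/2}.$$

It follows that $D(r,s)=0$ for $r\ge1$ and $D(r,s)=1$ for $r\le-p$. For $1\le i\le p$, we have $D(1-i,s)=1$ exactly when $s\ge-\alpha_i-\frac{p-1}2$, that is, when $s_i(s)\ge0$.

Put $\rho(s)=-\#\{i:s_i(s)<0\}$ and $V(s)=H(0,s)$. Since $s_1\le\dots\le s_p$, we get $D(r,s)=1$ exactly when $r\le\rho(s)$. Hence
$$H(r,s)=\max\big(V(s),\ V(s)+\rho(s)-r\big).$$

Write $g=-2h$. In third degree $s$, the module $\bar N^1$ is supported where $h\ge V(s)$, and $W_1^{-1}\bar N^0$ is supported where $h+r\ge V(s)+\rho(s)$. Since $\tau_*:W_1^{-1}\bar N^0\to\bar N^1$ is an isomorphism, we obtain $V(s+p)=V(s)+\rho(s)$.

Together with $V(s)=0$ for $s\gg0$ and (2), this gives
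$$V(s+pj)=\sum_{i=1}^p\max\big(0,-s_i(s)-j\big)=\eta_s(j).$$
The last equality holds because the numbers $-s_i(s)-j$ are nonincreasing in $i$.

All graded pieces of $\bar N$ have dimension at most one. The variables and the maps $\sigma_*,\tau_*$ act injectively, so they are determined by their degrees. Thus the homology of $N_{P,s}$ is $N(\eta_s)$, with the stated actions of $W$ and $Z$.

**Step 2: replacing $N_P$ by its homology.** This step is an instance of the formality method of [CZZ1]. By [CZZ1, Theorem 1.2], $N_P^0$ is homotopy equivalent to a free resolution of $\bar N^0$ over $R_1\otimes R$.

Let $q^0:N_P^0\to\bar N^0$ be the resulting quasi-isomorphism, and let $q^1=Z_1^{-1}q^0$. These commute with $\sigma$. Since $\bar N^0$ is free over $R_1$, they are homotopy equivalences over $R_1$ and $S$ respectively.

We claim that *every grading-preserving $S\otimes R$-linear chain map $\psi:N_P^1\to\bar N^1$ that vanishes on homology is null-homotopic.*

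We have $\bar N^1=M[T^{\pm1}]$, where $M$ is spanned by the monomials $W^hZ^{h+s}$ with $h\ge V(s)$, and $U_1$ acts as $WZ$. Since $V(s)\ge\max(0,-s)$, the module $M$ is a monomial ideal of $R$. It therefore has a staircase resolution $E$, with generators $x_0,\dots,x_l,y_1,\dots,y_l$ and
$$\partial y_i=W^{a_i}x_{i-1}+Z^{b_i}x_i.$$
Write $\bar x_i$ for the image of $x_i$ in $M$. We may replace $N_P^1$ by the free resolution $E\otimes S\otimes\langle1,\theta\rangle$ of $\bar N^1$, where $\partial\theta=U_1+WZ$ and $\theta$ has Maslov degree $-1$.

By hypothesis, $\psi(x_i)=0$. By parity, $\psi(y_i)=\psi(\theta x_i)=0$. The element $\theta y_i$ has the same degree as $\partial y_i$, so $\psi(\theta y_i)=\varepsilon_iW^{a_i}\bar x_{i-1}$ for some $\varepsilon_i\in\mathbb F$.

Choose $\delta_i\in\mathbb F$ with $\delta_{i-1}+\delta_i=\varepsilon_i$. The map that sends $\theta x_i$ to $\delta_i\bar x_i$ and kills the other generators is a null-homotopy of $\psi$. This proves the claim.

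Now $q^1\tau+\tau_*q^0$ vanishes on homology. It extends to $W_1^{-1}N_P^0$, which $\tau$ identifies with $N_P^1$ up to homotopy. By the claim, it has a homogeneous $R$-linear null-homotopy $\kappa$ satisfying the same relations with $W_1,Z_1$ as $\tau$. Therefore
$$(a,b)\longmapsto\big((1\otimes q^0)a,\ (1\otimes q^1)b+(\tau\otimes\kappa)a\big)$$
is an $R$-linear chain map $\bigoplus_s\mathcal F(N_{P,s})\to\bigoplus_s\mathcal F(N(\eta_s))$.

All maps and homotopies involved are homogeneous, so they extend to the products. The diagonal entries are homotopy equivalences, so the map is a quasi-isomorphism. Now apply (7). ∎

### 4.3. Proof of Theorem 4.1

Let $\mathcal C=\mathcal F(N^\infty)$, with $U$ acting as $U_1$. For $i\ge0$ define
$$\lambda_i(j)=n\tbinom i2-ij,\qquad B_i=\mathcal F(N(\lambda_i))\subset\mathcal C.$$
These complexes depend on $K$ and $n$, but not on the pattern. This will let us identify them by testing on two simple patterns.

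**Step 1: for every $P$ satisfying the hypotheses, we have, up to a shift,**
$$CFK(P_n(K))\simeq\mathbb X_{\alpha^n}(B_0,\dots,B_p).\tag{8}$$

Fix $s$. Put $e_i(j)=-c_i(s)-ij$ and $E_i=N(e_i)$, so that $\bigcap_iE_i=N(\eta_s)$. We check the hypothesis of Lemma 2.2.

The increments $e_i(j)-e_{i-1}(j)=-s_i(s)-j$ are nonincreasing in $i$. So each set $\{i:e_i(j)>h\}$ is an interval. This handles the basis vectors of $(N^\infty)^1$. For a basis vector of $(N^\infty)^0$,
$$J([h,r,j])=\{i:e_i(j)>h\}\ \cup\ \{i:e_i(j+1)>h+r\}.$$
The index $i_0=\#\{i:s_i(s)+j<0\}$ maximizes both $e_i(j)$ and $e_i(j+1)$. Each of the two intervals therefore contains $i_0$ if it is nonempty, and their union is an interval.

Lemma 2.2 now gives an exact sequence of graded surgery modules, to which we apply $\mathcal F$. By (3),
$$\mathcal F(E_i)=U^{-c_i(s)-n\binom i2}B_i=U^{-c^n_i(s')}B_i,\qquad s'=s+n\tbinom p2.$$
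So the diagonal map $\mathcal F(N(\eta_s))\to\mathbb X_{\alpha^n}(B_\bullet)_{s'}$ is a quasi-isomorphism. It commutes with $W$ and $Z$, and Proposition 4.2 gives (8).

**Step 2: a translation symmetry.** Define
$$\Theta[h,r,j]=[h-j-n,\ r-1,\ j+n].$$
This bijection of $N^\infty$ commutes with the ring actions and with $\sigma$ and $\tau$. It carries $N(\eta)$ to $N(\eta')$, where $\eta'(j)=\eta(j-n)-j$. In particular it carries $N(\lambda_i)$ to $N(\lambda_{i+1})$.

The map $1\otimes\Theta$ acts on degrees by
$$(g,k,r,j)\mapsto(g+2j+2n,\ k,\ r-1,\ j+n).$$
This preserves $\mathcal A$ and changes $\mathrm{gr}$ by $2\mathcal A$. So it induces a grading-preserving automorphism $\Theta$ of $\mathcal C$ with $\Theta B_i=B_{i+1}$.

**Step 3: $H(B_i)\cong\mathbb F[U]$.** Both parts of $N(\lambda_0)$ are free on the elements $[0,0,j]$. The map $\sigma$ fixes these elements and $\tau$ raises $j$ by one. For each homogeneous element of $Y$, exactly one value of $j$ gives $\mathcal A=0$.

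Thus $B_0$ is the sum of the homogeneous parts of the completed surgery complex of $K\cup m$ with framing $(n,0)$. That surgery is $S^3$, so $H(B_0)\cong\mathbb F[U]$ by [MO]. Shift the grading of $\mathcal C$ to put the generator in degree $0$. By Step 2, the same then holds for every $B_i$.

**Step 4: $B_\bullet$ is a $K$-chain.** Apply (8) to the identity pattern, whose link is the Hopf link. This gives $\langle B_0,B_1\rangle\simeq CFK(K)$ up to a shift. Write $A_s=B_0\cap U^{-s}B_1$, and consider the maps induced by inclusion,
$$v_s:H(A_s)\to H(B_0),\qquad h_s:H(A_s)\to H(U^{-s}B_1).$$
For $|s|\gg0$ these are homogeneous maps $\mathbb F[U]\to\mathbb F[U]$.

For $s\gg0$, the inclusion $A_{s-1}\subset A_s$ is a quasi-isomorphism, so $h_s$ is divisible by $U$. For $s\ll0$, the map $U:A_{s+1}\to A_s$ is a quasi-isomorphism, so $v_s$ is divisible by $U$.

Next apply (8) to the $(2,1)$-cable pattern. Its link is the L-space link $T_{2,4}$, and its stagger is $(-\frac12,\frac12)$. For $|s|\gg0$, the map that defines the cone induces, after identification by $\Theta$, the map
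$$(h_{s_1},v_{s_2}):\mathbb F[U]^2\to\mathbb F[U]$$
on homology. Here $s_1,s_2$ are the height functions of the twisted stagger, and both tend to $\pm\infty$ with $s$.

The homology of this cone is $\mathbb F[U]$, since it is the homology of an extreme Alexander summand of a knot Floer complex. The kernel of the displayed map has rank at least one. So the cokernel has rank zero and embeds in $\mathbb F[U]$, and therefore vanishes.

Thus $h_{s_1}$ and $v_{s_2}$ are not both divisible by $U$. It follows that $v_s$ is an isomorphism for $s\gg0$ and that $h_s$ is an isomorphism for $s\ll0$. This is (C2) for the pair $B_0,B_1$.

By Step 3, $\langle B_0,B_1\rangle$ is then normalized, so (C1) holds with no shift. Applying powers of $\Theta$ gives (C1) and (C2) for every consecutive pair.

By (8) and Lemma 2.1, $CFK(P_n(K))\simeq\mathbb X_{\alpha^n}(K)$ up to a shift. Both sides are normalized, the right side by Proposition 3.1. So the shift is zero. ∎

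## 5. Proofs of Theorems A and C

The next lemma is a case of Liu's surgery induction [Li].

**Lemma 5.1.** *If $P_{n-1}(O)$ and $P_n(O)$ are L-space knots, then $L_{P_n}$ is an L-space link.*

*Proof.* Let $M_{a,b}$ be the result of surgery on $L_{P_n}$ with coefficient $a$ on $\mu$ and $b$ on the pattern. For $b\gg0$, both $M_{\infty,b}=S^3_b(P_n(O))$ and $M_{1,b}=S^3_{b-p^2}(P_{n-1}(O))$ are L-spaces.

For $a\geq1$ we have $|H_1(M_{a,b})|=ab-p^2$, and so
$$|H_1(M_{a+1,b})|=|H_1(M_{a,b})|+|H_1(M_{\infty,b})|.$$
By the surgery exact triangle and induction, $M_{a,b}$ is an L-space for every $a\ge1$. ∎

**Proof of Theorem A.**

*(a)⇒(b).* Take $K=O$ and reduce modulo $U$.

*(b)⇒(c).* For large $n$, the sequence $\alpha^n$ is increasing. So the image under $f_{\alpha^n}$ of the horizontal arc $\gamma(O)^p$ can be taken to descend monotonically. A knot whose invariant is a single such arc is an L-space knot [HRW1, §7.5].

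The coefficient of $t^s$ in the Alexander polynomial is the algebraic intersection number of the curve with the segment of $\ell$ between heights $s\pm\frac12$. For an embedded arc, the polynomial is therefore $(t^{1/2}-t^{-1/2})\sum t^y$, summed over the heights $y$ of the pegs below the arc.

Here those heights are $-p(m+\frac12)-\alpha_i^n$, for $m\ge0$ and $1\le i\le p$. Summing the series and using the symmetry of $\alpha^n$ gives
$$[p]_t\,\Delta_{P_n(O)}(t)=\sum_it^{\alpha_i^n}.$$
By (1), this says that $\Delta_P(t^{pn},t)=\Delta_\alpha(t^{pn},t)$ for all large $n$. Hence $\Delta_P=\Delta_\alpha$.

*(c)⇒(d).* Take $n$ large and apply Lemma 5.1.

*(d)⇒(a).* Suppose that (d) holds for $n_0$. Theorem 4.1, applied to $P_{n_0}$ with $n-n_0$ twists, gives $CFK(P_n(K))\simeq\mathbb X_{\alpha^n}(K)$ for every $n$. By Proposition 3.1, $f_{\alpha^n}(\Gamma^p)$ represents this complex. ∎

**Proof of Theorem C.** Part 1 was just proved.

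For part 2, let $C$ be a finitely generated free bigraded $R$-complex. Using $Z$, regard the $C_s$ as an increasing family of complexes, with union $F_C$. Inside $\mathbb F[U^{\pm1}]\otimes_{\mathbb F[U]}F_C$, put
$$G_C=\sum_sU^{c_1(s)}C_s,\qquad \mathsf R(C)=\langle F_C,G_C\rangle.$$
This construction uses no basis. It carries chain maps to chain maps, homotopies to homotopies, and local maps to local maps.

Take $C=CF(\Gamma',\ell)$ as in Proposition 3.1. Then $F_C=B_0$. We have $G_C\subset B_1$ because $C_s\subset B_1(s)$. We have $B_1\subset G_C$ because each generator $x$ lies in $C_{A(x)}$. Hence
$$\mathsf R\big(CFK(P(K))\big)\simeq\langle B_0,B_1\rangle\simeq CFK(K).$$
Both assertions follow. ∎

## 6. Proof of Theorem B

If $P$ is the closure of a braid $\beta$, then $\Delta_P$ agrees up to a unit with $\det(1-x\beta)$, where $\beta$ acts by the reduced Burau representation [Mor]. We use the unreduced representation over $\mathbb Q(t)$ given by
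$$\sigma_iu_i=(1-t)u_i+u_{i+1},\qquad\sigma_iu_{i+1}=tu_i,$$
with the other basis vectors fixed. The reduced representation is the quotient by $u_1+\dots+u_p$. It is also isomorphic to the subrepresentation spanned by $v_j=u_{j+1}-tu_j$, for $1\le j<p$.

### Part 1

Put $\delta_k=\sigma_{k-1}\cdots\sigma_1$. A one-bridge braid is the closure of $\beta=\delta_p^q\delta_{b+1}$, where $q\in\mathbb Z$, $0\le b<p$, and the permutation $\pi$ of $\beta$ is a $p$-cycle. Cables are the case $b=0$.

We have $\delta_ku_j=tu_{j-1}$ for $2\le j\le k$. In the quotient we also have $\delta_pu_1=tu_p$. So $\beta u_j=t^{q+1}u_{\pi(j)}$ for $2\le j\le b+1$, and $\beta u_j=t^qu_{\pi(j)}$ for $j>b+1$. Setting $u=u_{\pi(1)}$, we get
$$\beta^iu=t^{a_i}u_{\pi^{i+1}(1)}\quad(0\le i<p),\qquad a_{i+1}-a_i\in\{q,q+1\}.$$

Thus $u$ is a cyclic vector and $\sum_it^{-a_i}\beta^iu=0$. It follows that $\det(1-x\beta)$ equals $\sum_ix^{-i}t^{-a_i}$ up to a unit. Hence $\Delta_P=\Delta_\alpha$ for a stagger with
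$$\alpha_{i+1}-\alpha_i\in\{q,q+1\}.\tag{9}$$
For $b=0$, every difference equals $q$.

For $n\gg0$, the knot $P_n(O)$ is a positive one-bridge braid in $S^3$, and hence an L-space knot [GLV]. So condition (c) holds.

### Part 2

These patterns were suggested by the links $A_{d,e}$ of Kadokami and Yamada [KY], who found the polynomial below. See also [Mot] for the associated L-space knots. We verify directly what we need.

**The polynomial.** Let $p=d+e$. The braid is $\beta=\omega_1\cdots\omega_d$, where $\omega_j=\sigma_{j+e-1}\cdots\sigma_j$. It acts by
$$\beta u_j=u_{j+e}+(1-t)t^{j-1}(u_1+\dots+u_e)\quad(j\le d),\qquad\beta u_j=t^du_{j-d}\quad(j>d).$$
Therefore
$$\beta v_j=v_{j+e}\quad(j<d),\qquad\beta v_j=t^dv_{j-d}\quad(j>d),\qquad\beta v_d=-\sum_{j=1}^{p-1}t^{\min(d,\,p-j)}v_j.$$

Write $ke=pw_k+j_k$ with $0\le j_k<p$. Then $\beta^{k-1}v_e=t^{dw_k}v_{j_k}$ for $1\le k<p$. So $v_e$ is a cyclic vector, and $\beta^{p-2}v_e=t^{d(e-1)}v_d$.

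The formula for $\beta v_d$ now gives the characteristic polynomial. Using $j_{p-k}=p-j_k$ and $w_{p-k}=e-1-w_k$ for $0<k<p$, we obtain
$$\det(1-x\beta)=\sum_{k=0}^{p-1}x^kt^{a_k},\qquad a_k=dw_k+\min(d,j_k)=\min\big(d(w_k+1),\ e(k-w_k)\big).$$

There are no negative coefficients, so the $a_k$ are distinct by §1.2. They are nondecreasing, because $w_k$ and $k-w_k$ are. They run from $0$ to $de$, and each is divisible by $d$ or $e$. There are exactly $p$ such integers. So $\Delta_P=\Delta_\alpha$ for the stated increasing stagger.

**The L-space condition.** The knot $P(O)$ is the torus knot $T_{d,e}$, which is an L-space knot.

The knot $P_1(O)$ lies on the following surface. One long band, with a full twist, carries all $p$ strands around the axis. It splits into two bands carrying $d$ and $e$ strands, which cross once and rejoin.

The two crossing bands form a Hopf band. The long band together with the overcrossing band forms a second Hopf band, plumbed to the first along the overcrossing band. So the surface is a genus one fibre surface, and $P_1(O)$ is a nonseparating simple closed curve on it.

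By Berge [Be], surgery on such a curve along the surface framing gives a lens space. Here that framing is $de+p^2>0$, so $P_1(O)$ is an L-space knot. By Lemma 5.1, condition (d) holds with $n=1$.

### Part 3

Let $3\le d<e$. The first difference of the stagger is $d\ge3$. Another difference equals $1$, because some multiple of $d$ and some multiple of $e$ in $[0,de]$ are consecutive integers. By (9), $X_{d,e}$ is not a one-bridge braid.

Suppose it is a composition of at least two nontrivial one-bridge braids. Write it as $Q'\circ Q$, where $(Q'\circ Q)(K)=Q'(Q(K))$. Here $Q$ and $Q'$ are one-bridge braids or compositions of them, with winding numbers $w,w'\ge2$. The satellite formula for Alexander polynomials gives
$$\Delta_{Q'\circ Q}(x,t)=\Delta_Q(x,t^{w'})\,\Delta_{Q'}(x^w,t).$$

By Part 1 and induction, $\Delta_Q$ and $\Delta_{Q'}$ have no negative coefficients, so both come from staggers. Since $w\ge2$, the ratio of the coefficients of the two lowest powers of $x$ in the product is a power of $t^{w'}$. For $X_{d,e}$ that ratio is $t^d$.

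Thus $w'$ divides both $d$ and $ww'=d+e$. This contradicts $\gcd(d,e)=1$. ∎
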